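\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mcc}{\mathcal{C}}
\newcommand{\mce}{\mathcal{E}}
\newcommand{\mcs}{\mathcal{S}}

\title{The line cover problem for planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We study an extremal problem on straight-line drawings: how many lines
  are needed to cover the vertices of a suitably chosen crossing-free
  drawing of a planar graph on $n$ vertices? A sublinear bound was known
  for subgraphs of $4$-connected triangulations, by a theorem of
  S.~Felsner, but not for planar graphs in general. We show that
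  $O(n^{2/3})$ lines always suffice. The drawing is built from layers,
  and the chords of each layer form a forest. We first treat two special
  cases: a level of this forest can be drawn on one line, and a path in
  it, however long, on two lines. The general case follows by removing
  long paths until what remains is shallow, a strategy resembling that of
  D.~M.~Martin and B.~D.~Thatte for agreement subtrees. We also show that
  infinitely many planar graphs need $\Omega(n^{0.3365})$ lines, which
  improves the bound $\Omega(n^{1/3})$ of D.~Eppstein. We conjecture that
  $O(\sqrt n)$ lines always suffice.
\end{abstract}

\section{Preliminaries}\label{sec:pre}

All graphs are finite and simple. A \emph{drawing} always means a
crossing-free straight-line drawing in the plane.

\subsection{Drawings on few lines}

For a planar graph $G$, let $\pi(G)$ be the least number of lines that
together contain all vertices of some drawing of $G$. The edges need not
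lie on these lines. Let
\[
  \pi(n) := \max\{\pi(G) \colon G \text{ is a planar graph on $n$ vertices}\}.
\]
Trivially $\pi(n)\le\lceil n/2\rceil$. The parameter $\pi(G)$ is the
\emph{weak line cover number} of Chaplick, Fleszar, Lipp, Ravsky,
Verbitsky and Wolff~\cite{cflrvw}. It is unbounded, since Ravsky and
Verbitsky~\cite{rv} found triangulations in which no drawing has more
than $o(n)$ collinear vertices. Eppstein~\cite{epp} proved that
\begin{equation}\label{eq:epp}
  \pi(n)=\Omega(n^{1/3}).
\end{equation}
In the other direction, Felsner~\cite{fel} showed that
$\pi(G)\le\sqrt{2n}$ for every $4$-connected triangulation $G$ on $n$
vertices, and hence for its subgraphs. His lines are all horizontal or
vertical, and his proof needs the absence of separating triangles.

Much more is known about a single line. Every planar graph has a drawing
with $\Omega(\sqrt n)$ collinear vertices~\cite{bdhlmw}, and with
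$\Omega(n^{0.8}/\Delta^4)$ if its maximum degree is
$\Delta$~\cite{dm}; see the survey~\cite{dmsurvey}. These results do not
bound $\pi(n)$, because different collinear sets come from different
drawings. The growth of $\pi(n)$ is left open in
\cite{cflrvw,epp,fel}, and to our knowledge even the following question
has remained unanswered.

\begin{problem}\label{prob}
  Is $\pi(n)=o(n)$?
\end{problem}

In Theorem~\ref{thm:upper} we solve Problem~\ref{prob} by showing that
$\pi(n)=O(n^{2/3})$. In Theorem~\ref{thm:lower} we show that the exponent
$1/3$ in~\eqref{eq:epp} is not the right one. We do not determine the
right exponent.

Our strategy resembles that of Martin and Thatte~\cite{mt}. To find a large
agreement subtree of two binary trees, they use the fact that a tree
either contains a long caterpillar, or has small height and therefore
branches a great deal. They give a separate argument for each extreme and
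then balance the two. We apply a similar dichotomy repeatedly to a forest
of chords, although we need none of their theorems. Two further ideas come
from graph drawing. Chains and antichains in the frame of a canonical
ordering were used by Bose et al.~\cite{bdhlmw} to fill one line. Covering
all vertices by few chains and few antichains, and adding the chains ear
by ear, is the plan of Felsner~\cite{fel}. The difficulty in a general
triangulation is that a chain may have many nested chords, and so cannot
be put on one line.

\subsection{Canonical orderings}\label{sec:canon}

Adding edges cannot decrease $\pi(G)$. Until Section~\ref{sec:lower}, we
therefore let $G$ be a plane triangulation on $n\ge4$ vertices. By a
theorem of de~Fraysseix, Pach and Pollack~\cite{fpp}, its vertices have a
\emph{canonical ordering} $v_1,\dots,v_n$, with the following properties.
Write $G_i$ for the subgraph induced by $v_1,\dots,v_i$, and $C_2$ for the
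edge $v_1v_2$. For $3\le i\le n$:
\begin{enumerate}[(i)]
\item $G_i$ is a triangulated disc, bounded by the edge $v_1v_2$ and a
  path $C_i$ from $v_1$ to $v_2$;
\item the neighbours of $v_i$ in $G_{i-1}$ form a subpath $w_1\cdots w_s$
  of $C_{i-1}$ with $s\ge2$, and $C_i$ arises from $C_{i-1}$ by replacing
  this subpath with $w_1v_iw_s$.
\end{enumerate}
In the notation of (ii), put $\ell(v_i):=w_1$ and $r(v_i):=w_s$.

The \emph{frame} $F$ is the digraph with the arc $v_1\to v_2$ and the arcs
$\ell(v_i)\to v_i$ and $v_i\to r(v_i)$ for $i\ge3$. Each $C_i$ is a
directed path in $F$. The frame is acyclic, since we obtain a topological
order by inserting each $v_i$ in turn anywhere between $\ell(v_i)$ and
$r(v_i)$. Its only source is $v_1$ and its only sink is $v_2$. Thus every
directed path extends to a directed path from $v_1$ to $v_2$, which we
call a \emph{frame path}.

A function $x\colon V(G)\to\mathbb R$ is \emph{admissible} if it increases
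strictly along every arc of $F$. For an admissible $x$, we construct a
\emph{reference drawing} of $G$. Put $v_1$ and $v_2$ at $(x(v_1),0)$ and
$(x(v_2),0)$. Put each further vertex $v_i$ at abscissa $x(v_i)$, above
every line spanned by an edge of $C_{i-1}$. Then $v_i$ sees all of
$C_{i-1}$ from above. Hence we get a drawing in which $G_i$ lies on or
below $C_i$, and all edges outside $G_i$ lie on or above~$C_i$.

From now on, $x$ is a fixed admissible function, to be chosen in the proof
of Theorem~\ref{thm:upper}. Unless another drawing is named, the words
``above'' and ``below'' refer to the reference drawing.

\subsection{Contours and ears}

A path from $v_1$ to $v_2$ along which $x$ increases strictly is the graph
of a piecewise linear function. For two such paths we write $P\le Q$ if
this inequality holds pointwise. A \emph{chord} of $P$ is an edge of $G$
joining two non-consecutive vertices of $P$. No edge crosses $P$, so each
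chord runs either above or below it. We call $P$ a \emph{contour} if all
its chords run below it.

\begin{lem}\label{lem:frame}
  Every frame path is a contour. For any frame paths $P_1,\dots,P_k$,
  there are frame paths $Q_1\le\dots\le Q_k$ that together contain the same
  vertices.
\end{lem}

\begin{proof}
  Let $v_jv_i$, with $j<i$, be a chord of a frame path $P$. If $i=2$, then
  it is the bottom edge of the drawing, so suppose that $i\ge3$. Each of
  the two edges of $P$ at $v_i$ either joins $v_i$ to $\ell(v_i)$ or
  $r(v_i)$, and lies on $C_i$, or is not in $G_i$. So near $v_i$, the path
  $P$ is on or above $C_i$. The chord belongs to $G_i$, and lies on or
  below $C_i$. Hence it runs below~$P$.

  For the second assertion, let $Q_j(t)$ be the $j$-th smallest of the
  numbers $P_1(t),\dots,P_k(t)$. Let $e$ be an edge of one of the paths.
  Along the interior of $e$, the number of paths below $e$ and the number
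  of paths containing $e$ are both constant. Thus $Q_j$ contains all of
  $e$ if it contains an interior point of $e$. So $Q_j$ is a frame path,
  and the two families have the same union.
\end{proof}

For a contour $P$, let $G(P)$ be the part of $G$ on or below $P$. A
drawing of $G(P)$ is \emph{good} if each vertex $v$ has abscissa $x(v)$,
and the whole drawing lies on or below the polygonal line that represents
$P$ in it. By a \emph{rescaling} of a drawing we mean its image under a
map $(X,Y)\mapsto(X,\varepsilon Y)$ with $\varepsilon>0$. Rescaling
preserves goodness, maps lines to lines, and fixes every vertical line.

Let $P\le Q$ be contours, and let $a$ and $b$ be consecutive common
vertices. If the subpaths of $P$ and $Q$ from $a$ to $b$ differ, then they
bound a triangulated disc, which we call an \emph{ear}. The subpath of $P$
is its \emph{floor} and the subpath of $Q$ is its \emph{roof}; both
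include $a$ and $b$. The graph $G(Q)$ is the union of $G(P)$ and the ears.
A \emph{dividing edge} of a triangulated disc is an edge that is not on
the boundary but has both ends on it. Since $P$ has no chord above it,
every roof has an inner vertex, and no dividing edge of an ear has both
ends on the floor.

We draw ears with the following version of Tutte's embedding theorem.

\begin{thm}[Floater {\cite[Theorem 4.1]{flo}}]\label{thm:floater}
  Let $D$ be a triangulated polygon, and let $\varphi\colon D\to\mathbb
  R^2$ be continuous and affine on each triangle. Suppose that $\varphi$
  maps the boundary of $D$ homeomorphically onto the boundary of a convex
  polygon $K$. Suppose also that the image of each interior vertex is a
  convex combination, with all coefficients positive, of the images of
  its neighbours. Then $\varphi$ is injective if and only if no dividing
  edge is mapped into the boundary of $K$.
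\end{thm}

Proposition~\ref{prop:ear} lets us prescribe the heights on the roofs
while keeping all abscissae. Choosing the coefficients so as to preserve
one coordinate is a known device; see \cite{kklsss}, and \cite{hn} for an
earlier result of this kind.

\begin{prop}\label{prop:ear}
  Let $P\le Q$ be contours, and let $f\colon V(Q)\to[0,\infty)$ vanish
  exactly on $V(P)\cap V(Q)$. Suppose that, for each ear, the points
  $(x(v),f(v))$ of the roof form a concave polygonal line, and no dividing
  edge has both ends on one straight piece of this line. Then every good
  drawing of $G(P)$ has a rescaling that extends to a good drawing of
  $G(Q)$ in which each $v\in V(Q)\setminus V(P)$ is at $(x(v),f(v))$.
\end{prop}

\begin{proof}
  Let $D$ be an ear. Map each vertex $v$ of the floor to $(x(v),0)$, and
  each vertex $v$ of the roof to $(x(v),f(v))$. This maps the boundary of
  $D$ homeomorphically onto the boundary of a convex polygon $K$. No
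  dividing edge has both ends on one side of $K$: for the bottom side this
  was noted above, and for the other sides it is the hypothesis.

  An interior vertex $v$ of $D$ has all its neighbours in $D$, and
  $x(\ell(v))<x(v)<x(r(v))$. So there are positive numbers
  $\lambda_{vw}$, one for each neighbour $w$ of $v$, such that
  \[
    \sum_w\lambda_{vw}=1 \qquad\text{and}\qquad
    \sum_w\lambda_{vw}\,x(w)=x(v).
  \]
  By the maximum principle, the equations
  $\varphi(v)=\sum_w\lambda_{vw}\varphi(w)$ for the interior vertices have
  a unique solution with the given boundary values. By uniqueness, its
  first coordinate is $x$. By Theorem~\ref{thm:floater}, it is a drawing
  of~$D$.

  Let $y(v)$ be the height of $v$ in the given drawing of $G(P)$. Move
  each vertex $v$ of each floor from $(x(v),0)$ to $(x(v),\varepsilon
  y(v))$. A small perturbation of a drawing is a drawing. So for small
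  $\varepsilon>0$, each ear is still drawn without crossings, and it fills
  the region between its floor and its roof, with the roof on top. The
  drawing of $G(P)$, rescaled by $\varepsilon$, lies on or below $P$.
  Distinct ears lie in vertical strips with disjoint interiors, and can
  share only an end vertex. Hence the union of these drawings is a good
  drawing of $G(Q)$.
\end{proof}

We say that $P$ can be \emph{raised to $Q$ with $c$ lines} if every good
drawing of $G(P)$ has a rescaling that extends to a good drawing of $G(Q)$
in which $V(Q)\setminus V(P)$ is covered by at most $c$ lines. Nothing is
required of the vertices strictly between $P$ and $Q$, except that they
keep their abscissae. If $P$ can be raised to $R$ with $c$ lines, and $R$
to $Q$ with $c'$ lines, then $P$ can be raised to $Q$ with $c+c'$ lines.

\section{When the chords are shallow or form a path}\label{sec:special}

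Throughout this section, $P\le Q$ are fixed contours. We call the vertices
of $V(Q)\setminus V(P)$ \emph{new}, and denote their number by $m$.

\subsection{The forest of chords}

Let $\mcc$ be the set of chords of $Q$ that have at least one new end. A
new vertex is strictly above $P$. So each member of $\mcc$ runs above $P$
and below $Q$. For an edge $e$ with both ends on $Q$, let $I(e)$ be the
open interval between the abscissae of its ends. We say that $e$
\emph{spans} a vertex $c$ of $Q$ if $x(c)\in I(e)$. Since a member of
$\mcc$ passes between $P$ and $Q$, it spans only new vertices.

Let $\mce:=\mcc\cup E(Q)$. Chords run below $Q$ and do not cross, so any
two of the intervals $I(e)$ with $e\in\mce$ are nested or disjoint.
Ordered by inclusion of these intervals, $\mce$ is a rooted forest. Its
leaves are the edges of $Q$, and its internal nodes are the members of
$\mcc$.

The children of $e\in\mcc$ form a path with at least two edges between the
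ends of $e$. Choose an inner vertex $c(e)$ of this path. Then $c(e)$ is
new, and the members of $\mcc$ that span it are exactly $e$ and its
ancestors. In particular the vertices $c(e)$ are distinct, and
\begin{equation}\label{eq:size}
  |\mcc|\le m.
\end{equation}

Call $\mcs\subseteq\mcc$ \emph{closed} if it contains all ancestors of its
members. The maximal members of $\mce\setminus\mcs$ then form a path
$Q_\mcs$ from $v_1$ to $v_2$, along which $x$ increases. Its vertices are
those vertices of $Q$ that no member of $\mcc\setminus\mcs$ spans. In
particular $Q_\mcc=Q$.

\begin{lem}\label{lem:closed}
  Let $\mcs\subseteq\mcs'$ be closed sets.
  \begin{enumerate}[(a)]
  \item $Q_\mcs$ is a contour, and each of its chords with a new end
    belongs to $\mcs$.
  \item $P\le Q_\mcs\le Q_{\mcs'}$.
  \item The floor of each ear between $Q_\mcs$ and $Q_{\mcs'}$ is a single
    edge $e\in\mcs'\setminus\mcs$. Each dividing edge of this ear belongs
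    to $\mcs'\setminus\mcs$ and is a proper descendant of $e$.
  \end{enumerate}
\end{lem}

\begin{proof}
  A chord $g$ of $Q_\mcs$ spans some vertex $c$ of $Q_\mcs$. So $g$ is a
  chord of $Q$ and passes below $c$, which means that it runs below
  $Q_\mcs$. If $g$ has a new end, then $g\in\mcc$. No member of
  $\mcc\setminus\mcs$ spans $c$, so $g\in\mcs$. This proves~(a).

  Every member of $\mce$ lies on or above $P$, so $P\le Q_\mcs$. Since
  $V(Q_\mcs)\subseteq V(Q_{\mcs'})$, each edge of $Q_\mcs$ is an edge or a
  chord of $Q_{\mcs'}$. So (b) follows from (a).

  The same inclusion shows that each floor is a single edge $e$ of
  $Q_\mcs$. We have $e\in\mcs'$, as otherwise $e$ would be an edge of
  $Q_{\mcs'}$. A dividing edge $g$ of the ear is a chord of $Q_{\mcs'}$
  with $I(g)\subsetneq I(e)$. One of its ends is spanned by $e$ and is
  therefore new, so $g\in\mcs'$ by (a). Finally $g\notin\mcs$, because
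  $\mcs$ is closed and $e\notin\mcs$.
\end{proof}

Thus we may pass from $P$ to $Q_\emptyset$, and then enlarge $\mcs$ until
we reach $Q$. We describe two cheap ways of enlarging it.

\subsection{The shallow case}

\begin{lem}\label{lem:level}
  The contour $P$ can be raised to $Q_\emptyset$ with one line. If $\mcs$
  is closed and $\mcs'$ is obtained by adding to $\mcs$ all maximal members
  of $\mcc\setminus\mcs$, then $Q_\mcs$ can be raised to $Q_{\mcs'}$ with
  one line.
\end{lem}

\begin{proof}
  In both situations it is enough to show that no dividing edge of an ear
  has both ends on the roof. We can then apply
  Proposition~\ref{prop:ear} with $f=1$ on the inner vertices of all roofs,
  which puts all these vertices on one horizontal line.

  In the first situation, such an edge would be a chord of $Q_\emptyset$.
  By Lemma~\ref{lem:closed}(a) it has no new end. Both its ends are then
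  on the floor, which is impossible. In the second situation, no member of
  $\mcs'\setminus\mcs$ is a proper descendant of another. So by
  Lemma~\ref{lem:closed}(c) there are no dividing edges at all.
\end{proof}

\subsection{The caterpillar case}

A \emph{descending path} is a sequence $e_1,\dots,e_t$ of members of
$\mcc$ in which each $e_{i+1}$ is a child of $e_i$. Together with the
children of its members, it forms a caterpillar in the forest $\mce$.

\begin{lem}\label{lem:path}
  Let $\mcs$ be closed, and let $e_1,\dots,e_t$ be a descending path such
  that $e_1$ is a maximal member of $\mcc\setminus\mcs$. Put
  $\mcs':=\mcs\cup\{e_1,\dots,e_t\}$. Then $Q_\mcs$ can be raised to
  $Q_{\mcs'}$ with two lines.
\end{lem}

\begin{proof}
  The set $\mcs'$ is closed. There is exactly one ear, and its floor is
  $e_1=ab$, say. The vertex $c:=c(e_t)$ lies on its roof. Define $f$ on the
  roof so that the points $(x(v),f(v))$ lie on the polygonal line through
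  \[
    (x(a),0),\qquad (x(c),1),\qquad (x(b),0).
  \]
  This line is concave and has two straight pieces. By
  Lemma~\ref{lem:closed}(c), every dividing edge is one of
  $e_2,\dots,e_t$, and therefore spans $c$. It has one end strictly to the
  left of $c$ and the other strictly to the right, so its ends are not on
  one straight piece. Proposition~\ref{prop:ear} now places the inner
  vertices of the roof on two lines.
\end{proof}

\section{General planar graphs}\label{sec:general}

A forest either has a long descending path or has few levels. We first use
this to pass between two arbitrary contours.

\begin{prop}\label{prop:raise}
  Let $P\le Q$ be contours, and let $m:=|V(Q)\setminus V(P)|$. Then $P$ can
  be raised to $Q$ with $2\sqrt{2m}+1$ lines.
\end{prop}

\begin{proof}
  If $m=0$, then there are no ears and $P=Q$. Otherwise let
  $t:=\lceil\sqrt{2m}\,\rceil$. Raise $P$ to $Q_\emptyset$ with one line,
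  and set $\mcs:=\emptyset$.

  Suppose that $\mcc\setminus\mcs$ contains a descending path with $t$
  members. By extending it upwards and keeping its top $t$ members, we may
  assume that it starts at a maximal member of $\mcc\setminus\mcs$. Add it
  to $\mcs$, at the cost of two lines, by Lemma~\ref{lem:path}. Repeat this
  for as long as possible. By~\eqref{eq:size}, there are at most $m/t$ such
  steps.

  The forest $\mcc\setminus\mcs$ now has at most $t-1$ levels. By
  Lemma~\ref{lem:level}, we reach $Q_\mcc=Q$ with at most $t-1$ further
  lines. The total is at most
  \[
    1+\frac{2m}{t}+(t-1)\le 2\sqrt{2m}+1. \qedhere
  \]
\end{proof}

Next we apply the same dichotomy to the frame. Its long paths become
contours, and the remaining vertices go on few vertical lines.

\begin{lem}\label{lem:split}
  For every integer $h\ge1$, there are an admissible function $x$ and
  frame paths $P_1,\dots,P_k$, with $k\le n/(h+1)$, such that
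  $x(v)\in\{1,\dots,h\}$ for every vertex $v$ on none of these paths.
\end{lem}

\begin{proof}
  Start with $U:=V(G)$. While some frame path contains more than $h$
  vertices of $U$, select it and delete its vertices from $U$. At most
  $n/(h+1)$ paths are selected. At the end, $U$ consists of the vertices on
  none of them, and every directed path of $F$ has at most $h$ vertices
  in~$U$.

  Let $d(v)$ be the largest number of vertices of $U$ on a directed path
  ending at $v$, with $v$ itself counted if $v\in U$. Let
  $i(v)\in\{1,\dots,n\}$ be the position of $v$ in a topological order of
  $F$. Define
  \[
    x(v):=\begin{cases}
      d(v) & \text{if } v\in U,\\
      d(v)+i(v)/(n+1) & \text{if } v\notin U.
    \end{cases}
  \]
  Then $x(v)\in\{1,\dots,h\}$ for $v\in U$. Consider an arc $u\to v$. If
  $v\in U$, then $x(v)\ge d(u)+1>x(u)$. If $v\notin U$, then $d(v)\ge d(u)$
  and $i(v)>i(u)$, so again $x(v)>x(u)$.
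\end{proof}

\begin{thm}\label{thm:upper}
  Every planar graph on $n$ vertices has a drawing whose vertices are
  covered by at most $(1+2\sqrt2)\,n^{2/3}+O(n^{1/3})$ lines.
\end{thm}

\begin{proof}
  We may assume that the graph is a triangulation $G$ with $n\ge4$. Apply
  Lemma~\ref{lem:split} with $h:=\lceil n^{2/3}\rceil$. It gives an
  admissible $x$ and $k\le n^{1/3}$ frame paths. By Lemma~\ref{lem:frame},
  we may replace these paths by contours $Q_1\le\dots\le Q_k$ that contain
  the same vertices. Add the contours $Q_0:=C_2$ and $Q_{k+1}:=C_n$. Then
  $G(Q_0)$ is a single edge and $G(Q_{k+1})=G$.

  For $1\le j\le k+1$, let $m_j:=|V(Q_j)\setminus V(Q_{j-1})|$. A vertex
  counted by $m_j$ lies on $Q_j$ and strictly above $Q_{j-1}$. This happens
  for at most one $j$, so $\sum_j m_j\le n$.

  Start with the reference drawing of $G(Q_0)$, which lies on one line.
  Raise $Q_{j-1}$ to $Q_j$ for $j=1,\dots,k+1$ in turn, using
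  Proposition~\ref{prop:raise}. Rescaling maps lines to lines, so in the
  resulting drawing of $G$ the vertices of $Q_0,\dots,Q_{k+1}$ are covered
  by at most
  \[
    1+\sum_{j=1}^{k+1}\bigl(2\sqrt{2m_j}+1\bigr)
    \le 2\sqrt{2n(k+1)}+k+2
    \le 2\sqrt2\,n^{2/3}+O(n^{1/3})
  \]
  lines. The first inequality is Cauchy--Schwarz. Since the drawing is
  good, every other vertex lies on one of the $h$ vertical lines with
  abscissae $1,\dots,h$.
\end{proof}

\begin{rem}
  All these lines are horizontal or vertical, except those that come from
  Lemma~\ref{lem:path}. If no contour $Q_j$ has a chord, then each of them
  costs one line, and choosing $h=\lceil\sqrt n\,\rceil$ gives $O(\sqrt n)$
  lines, as in Felsner's theorem. The larger exponent in
  Theorem~\ref{thm:upper} is due entirely to the forests of chords.
\end{rem}

\section{When many lines are needed}\label{sec:lower}

Eppstein's proof of~\eqref{eq:epp} rests on the observation that a deep
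nest of cycles either surrounds a crossing point of two covering lines, or
is met by many of these lines. We combine this with the observation of
Ravsky and Verbitsky~\cite{rv} that a line traces a cycle in the dual
graph. This lets us place the nests so that no line meets many of them.
For completeness we prove both observations in the form we need.

\begin{lem}\label{lem:dual}
  Let $T$ be a triangulation whose dual has no cycle longer than $c$. In
  any drawing of $T$, a line meets the interiors of at most $c$ bounded
  faces.
\end{lem}

\begin{proof}
  After a small translation, the line avoids all vertices and still meets
  the same interiors. It passes through each bounded face at most once,
  because these faces are convex. Consecutive faces along the line share an
  edge. If there are at least two of them, then together with the outer
  face they form a cycle in the dual.
\end{proof}

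\begin{lem}\label{lem:nest}
  Let $\Delta_0,\Delta_1,\dots,\Delta_p$ be closed triangles in the plane,
  each contained in the interior of the previous one. Let $\mathcal L$ be a
  set of lines covering the corners of $\Delta_1,\dots,\Delta_p$. If no two
  lines of $\mathcal L$ cross in the interior of $\Delta_0$, then at least
  $p$ of them meet this interior.
\end{lem}

\begin{proof}
  Let $1\le i\le p$. Two lines that pass through different corners of
  $\Delta_i$, and that both meet its interior, cross inside $\Delta_i$.
  Hence some line $L_i\in\mathcal L$ passes through a corner of $\Delta_i$
  and misses its interior. This line misses $\Delta_j$ for all $j>i$. So
  $L_1,\dots,L_p$ are distinct, and each meets the interior of $\Delta_0$.
\end{proof}

Put $\sigma:=\log_{23}22=0.98582\ldots$ Gr\"unbaum and Walther~\cite{gw}
showed that there is a constant $C$ such that, for infinitely many $N$,
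some $3$-connected cubic planar graph on $N$ vertices has no cycle longer
than $CN^{\sigma}$.

\begin{thm}\label{thm:lower}
  For infinitely many $n$, there is a triangulation $G$ on $n$ vertices
  with $\pi(G)=\Omega(n^{1/(2\sigma+1)})$. Here $1/(2\sigma+1)>0.3365$.
\end{thm}

\begin{proof}
  Let $T$ be the dual of one of the graphs of Gr\"unbaum and Walther. It is
  a triangulation with $N\ge4$ faces. Let $p:=\lceil N^{\sigma-1/2}\rceil$.
  Insert $p$ vertex-disjoint nested triangles into each face of $T$, and
  triangulate the annuli that arise. The resulting triangulation $G$ has
  \[
    n=N/2+2+3pN=\Theta(N^{\sigma+1/2})
  \]
  vertices.

  Consider a drawing of $G$ whose vertices are covered by $s$ lines. As $G$
  is $3$-connected, its embedding is unique up to reflection and the choice
  of the outer face. Therefore each of the $N-1$ bounded faces of $T$ in
  this drawing is a triangle that contains its own nest of $p$ triangles.

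  Suppose that $s^2\le N/2$. Then the lines have at most $N/4$ crossing
  points, so at least $N-1-N/4\ge N/2$ bounded faces of $T$ have no
  crossing point in their interiors. By Lemma~\ref{lem:nest}, each of these
  interiors is met by at least $p$ of the lines. By Lemma~\ref{lem:dual},
  each line meets at most $CN^\sigma$ of them. Hence
  $sCN^\sigma\ge pN/2$, which gives $s\ge\sqrt N/(2C)$.

  In either case $s=\Omega(\sqrt N)=\Omega(n^{1/(2\sigma+1)})$.
\end{proof}

By Theorems~\ref{thm:upper} and~\ref{thm:lower},
\[
  0.3365<\limsup_{n\to\infty}\frac{\log\pi(n)}{\log n}\le\frac23 .
\]
We expect that separating triangles do not affect the order of Felsner's
upper bound.

\begin{conj}
  Every planar graph on $n$ vertices has a drawing whose vertices are
  covered by $O(\sqrt n)$ lines.
\end{conj}

\end{document}
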